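\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfh}{\mathbf h}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Physical measures and sharp decay of correlations for lattices of coupled intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finitely or countably many Liverani--Saussol--Vaienti maps with parameter $\alpha\in(0,1)$, joined by a weak analytic interaction that preserves the neutral fixed point. We construct the physical measure of the coupled system. We show that it is the only invariant measure with regular marginals, that it depends analytically on the coupling strength, and that its correlations decay in space and time, uniformly in the number of sites. We also determine the leading term of the time correlations. It has order $n^{1-1/\alpha}$ and is expressed through the physical measures of the systems in which one site is frozen at the neutral point. The proof carries to all orders a perturbation argument used by Dragi\v cevi\'c and Lepp\"anen for random intermittent maps.
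\end{abstract}

\section{Introduction}

The ergodic theory of coupled map lattices began with the work of Bunimovich and Sinai~\cite{BS}. Its basic question is whether infinitely many chaotic maps, interacting weakly, still have a single natural invariant measure which mixes in space and time. Positive answers are known for analytic and smooth expanding circle maps~\cite{BrK1,BrK2,FR,R}, for uniformly hyperbolic maps~\cite{JP}, and for piecewise expanding interval maps~\cite{KeL}. In all these works a single site forgets its past exponentially fast, and the interaction is controlled by comparison with this rate.

Much less is known when the local dynamics mixes slowly. The standard examples are the intermittent maps of Liverani, Saussol and Vaienti~\cite{LSV} (LSV maps), whose correlations decay at the rate $n^{1-1/\alpha}$ (see~\cite{S,G}). The closest earlier work is that of Bahsoun and Korepanov~\cite{BK}. They study the mean field limit of coupled intermittent maps, which is a nonlinear evolution of densities on one interval, and prove polynomial convergence to a unique stationary density. In that limit the sites are independent. To our knowledge, the question of Bunimovich and Sinai has remained open for lattices of intermittent maps, where correlations between the sites have to be controlled.

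We answer it for every $\alpha\in(0,1)$ and for weak analytic couplings which preserve the neutral fixed point. The set of sites is an arbitrary finite or countable set, and the interaction may have infinite range. Theorem~\ref{main} gives the physical measure and convergence to it at the rate $n^{1-1/\alpha}$. Theorem~\ref{space} gives decay of correlations in space, and Theorem~\ref{response} gives analytic dependence on the coupling strength. Finally, Theorem~\ref{sharp} identifies the exact asymptotics of the time correlations and shows that the rate is optimal. For one uncoupled site it reduces to the formula of Sarig~\cite{S} and Gou\"ezel~\cite{G}. On a lattice each site contributes a term, because a site trapped near the neutral point changes the equilibrium of the others.

Our starting point is the argument by which Dragi\v cevi\'c and Lepp\"anen~\cite{DL}, building on~\cite{BT,DGTS}, differentiate the variance of random LSV maps. They expand a perturbed composition of transfer operators and use that each inserted perturbation is a derivative, hence has zero mean and is subsequently forgotten. They also show, using~\cite{KL}, that less singular functions are forgotten faster. The same two facts are combined in~\cite{BK}. We iterate this argument to all orders and at all sites. Following Fischer and Rugh~\cite{FR,R}, we describe measures by holomorphic marginals and organize the expansion by trees.

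The main obstacle is that each order costs a derivative. For uniformly expanding maps the derivative is recovered in one step, since the inverse branches map a complex neighborhood compactly into itself. This fails at a neutral point. We show that $n$ steps enlarge the domain of holomorphy near a point $z$ by a distance of order $|z|\min\{1,n|z|^\alpha\}$, and that this gain is enough to make the weight of an edge of the tree summable in time for all $\alpha<1$.

Analyticity of the coupling is used throughout. We do not treat couplings which destroy the neutral point, such as the linear diffusive one, or couplings which change the exponent $\alpha$. The latter are allowed in~\cite{BK}, so our theorems do not contain theirs.

\paragraph{Convention.} The letters $C$ and $c$ stand for positive constants which may vary between occurrences. Unless a subscript indicates otherwise, they depend only on $\alpha$ and on the complex domains fixed below, and never on the set of sites. We write $\br n=1+n$ and $\nu(\varphi)=\int\varphi\,d\nu$.

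\section{Physical measure for lattices of LSV maps}\label{sec:main}

Fix $\alpha\in(0,1)$, put $\beta=1/\alpha$, and let
\[
T(x)=\begin{cases}x(1+2^\alpha x^\alpha)&0\le x<\frac12,\\ 2x-1&\frac12\le x\le1.\end{cases}
\]
If $g$ is the inverse of the left branch, the transfer operator of $T$ is
\[
\cL=N+N_1,\qquad Nf=g'\cdot f\circ g,\qquad N_1f(x)=\tfrac12f\bigl(\tfrac{1+x}2\bigr).
\]
Let $h$ be the invariant probability density of $T$.

Let $V$ be a finite or countable set and $X=[0,1]^V$. We denote by $\bT\colon X\to X$ the product of copies of $T$, and by $\bfm$ and $\bfh$ the products of copies of $dx$ and $h\,dx$. A function on $X$ is \emph{local on} $\Lambda$ if $\Lambda\subset V$ is finite and the function depends only on the coordinates in $\Lambda$. Polynomials are always local. We study the map
\begin{equation}\label{map}
F=\Phi\circ\bT,\qquad \Phi(x)_i=x_i+w(x_i)\psi_i(x),\qquad w(x)=x^2(1-x).
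\end{equation}
To describe the functions $\psi_i$, we introduce the sectors
\[
U_r=\{e^\zeta:\ \re\zeta<r,\ |\im\zeta|<r\}\supset(0,1]
\]
and fix $\theta\in(0,\frac1{10}]$. We assume that
\begin{equation}\label{psi}
\psi_i(x)=\sum_{a\in A_i}c_a\prod_{j\in S_a}u_{a,j}(x_j).
\end{equation}
Here the $A_i$ are disjoint countable sets, $c_a\in\mathbb R$, and $S_a\subset V$ is finite, possibly empty. Each $u_{a,j}$ is holomorphic on $U_\theta$, real on $(0,1]$, and satisfies $|u_{a,j}(z)|\le\min\{1,|z|\}$. We set $u_{a,j}(0)=0$. The coupling is weak in the sense that, for a large constant $K$,
\begin{equation}\label{weak}
\sup_{i\in V}\sum_{a\in A_i}|c_a|K^{1+|S_a|}\le1.
\end{equation}
In particular $|\psi_i|\le1$, so $F$ maps $X$ into itself.

A finite signed Borel measure $\nu$ on $X$ is \emph{$M$-regular} if its marginal on each finite $\Lambda\subset V$ has a density $\rho_\Lambda$ which extends holomorphically to $(U_{2\theta/3})^\Lambda$, and
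\[
\|\nu\|_M:=\sup_\Lambda\ \sup_{z\in(U_{2\theta/3})^\Lambda}M^{-|\Lambda|}\,|\rho_\Lambda(z)|\prod_{j\in\Lambda}|z_j|^\alpha<\infty .
\]
The supremum includes $\Lambda=\emptyset$, with $\rho_\emptyset=\nu(X)$.

\begin{theorem}\label{main}
There are $M_0,K_0\ge2$, depending only on $\alpha$ and $\theta$, with the following property. Let $M\ge M_0$ and assume~\eqref{weak} with $K\ge K_0M$. Then:
\begin{itemize}
\item[(i)] $F$ has exactly one $M$-regular invariant probability measure $\mu$, and $\|\mu\|_{M_0}\le1$.
\item[(ii)] If $\nu$ is $M$-regular and $\varphi$ is bounded, measurable and local on $\Lambda$, then
\begin{equation}\label{loss}
|\nu(\varphi\circ F^n)-\nu(X)\mu(\varphi)|\le(CM)^{|\Lambda|}\,\|\nu\|_M\|\varphi\|_\infty\,n^{1-\beta},\qquad n\ge1.
\end{equation}
\item[(iii)] The measure $\mu$ is mixing, and $\frac1n\sum_{k<n}\delta_{F^kx}\to\mu$ weakly for $\bfm$-a.e.\ $x$. If $V$ is finite, $\mu$ is the only absolutely continuous invariant probability measure.
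\end{itemize}
\end{theorem}

\begin{remark}\label{examples}\phantom{-}
\begin{enumerate}
\item Let $V=\mathbb Z^d$, let $B\subset\mathbb Z^d$ be finite, and let $\psi_i(x)=\ve\Psi((x_{i+j})_{j\in B})$ with $\Psi$ real analytic near $[0,1]^B$. Expand $\Psi$ in Chebyshev polynomials and split each of these into a constant and a function vanishing at $0$. For small $\theta$ this gives~\eqref{psi} with $S_a\subset i+B$ and $\sum_a|c_a|=O(\ve)$, so~\eqref{weak} holds for small $\ve$. Two examples are
\[
x_i+\ve x_i^2(1-x_i)\sum_{|j-i|=1}(x_j-x_i),\qquad x_i+\ve\sin^2(\pi x_i)\sum_{|j-i|=1}\sin2\pi(x_j-x_i).
\]
\item Likewise, for $V=\{1,\dots,L\}$ the mean field coupling $\psi_i=\ve L^{-1}\sum_j\Psi(x_i,x_j)$ is allowed for $\ve$ in an interval independent of $L$.
\item The factor $w$, which also appears in~\cite{BK}, expresses that $\Phi$ preserves the faces of $X$ and that $\partial_i\Phi_i=1$ on $\{x_i=0\}$. The last condition cannot simply be dropped. For $\Phi(x)_i=x_i-\ve x_i(1-x_i)$ with small $\ve>0$, the origin attracts at every site and the theorem fails.
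\end{enumerate}
\end{remark}

The proof of Theorem~\ref{main} occupies the rest of this section.

\subsection{Estimates at a single site}

Fix $b$ with $\max\{1,\beta-1\}<b<\beta$. We will often use the inequality
\begin{equation}\label{conv}
\sum_{j=0}^n\br{n-j}^{-q}\br j^{-s}\le C_q\br n^{-s},\qquad q>1,\ 0\le s\le q.
\end{equation}
For $0<|z|\le2$ put
\[
p_n(z)=(1+n|z|^\alpha)^{-1-\beta},\qquad E_n(z)=\sum_{j=0}^np_{n-j}(z)\br j^{-b}.
\]
Direct computation gives
\begin{equation}\label{pn}
|z|p_n(z)\le C\br n^{-\beta},\qquad\int_0^1p_n\,dx\le C\br n^{-\beta},\qquad\sum_{n\ge0}p_n(z)\le C|z|^{-\alpha},
\end{equation}
and therefore
\begin{equation}\label{En}
\int_0^1E_n\,dx\le C\br n^{-b},\qquad\sum_{n\ge0}E_n(z)\le C|z|^{-\alpha}.
\end{equation}

Let $r\in(0,\frac1{10}]$, $U=U_r$ and $U^+=U_{3r/2}$. Let $\cB$ be the space of bounded holomorphic functions on $U$ with the supremum norm. Let $\cB^+$ be the space of holomorphic functions on $U^+$ with finite norm $\sup|z|^\alpha|f(z)|$. We say that $f$ has zero mean if $\int_0^1f\,dx=0$. A pair $(k,u)$ is \emph{admissible} if $k\ge0$ is an integer, $u$ is holomorphic on $U^+$ with $|u|\le1$, and, in the case $k=0$, also $|u(z)|\le|z|$. We then set
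\[
D_{k,u}f=\frac{(-1)^k}{k!}\,(w^kuf)^{(k)}.
\]
If $f$ is holomorphic and $O(|z|^{-\alpha})$ on $U$, Cauchy's estimate gives $(w^kuf)^{(l)}(x)=O(x^{2k-l-\alpha})$. Hence
\begin{equation}\label{bdry}
(w^kuf)^{(l)}\ \text{ vanishes at $0$ and at $1$ for }0\le l<k.
\end{equation}
The next proposition is proved in Appendix B.

\begin{proposition}\label{onesite}
Let $f$ lie in the unit ball of $\cB$ or of $\cB^+$, and let $D=D_{k,u}$ with $(k,u)$ admissible. The following bounds hold for $n\ge1$, and the pointwise ones also for $n=0$.
\begin{itemize}
\item[(a)] $|\cL^nf(z)|\le C|z|^{-\alpha}$ on $U$, and $\|D\cL^nf\|_\cB\le C^{k+1}$. If $k\ge1$, then $D\cL^nf$ has zero mean.
\item[(b)] If $\|f\|_{\cB}\le 1$ and $f$ has zero mean, then $|\cL^nf|\le CE_n$ on $U$, and $\|D\cL^nf\|_\cB\le C^{k+1}\br n^{-b}$.
\item[(c)] If $\|f\|_{\cB^+}\le 1$ and $f$ has zero mean, then $\|\cL^nf\|_{L^1}\le Cn^{1-\beta}$ and $\|D\cL^nf\|_\cB\le C^{k+1}n^{1-\beta}$.
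\end{itemize}
\end{proposition}

Since $\cL^n1\to h$ in $L^1$, part (a) with $r=\theta$ and Montel's theorem show that $h$ is holomorphic and $O(|z|^{-\alpha})$ on $U_\theta$. (Analyticity of $h$ is known, see~\cite{KWW}.) From now on $r$ equals $2\theta/3$ or $4\theta/9$, so that $U^+\subset U_\theta$.

\subsection{Diagrams and trees}

Throughout this subsection $M\ge1$, and $\nu$ is a finite signed measure whose marginal densities are holomorphic on $(U^+)^\Lambda$ and satisfy
\begin{equation}\label{init}
|\rho_\Lambda(z)|\le M^{|\Lambda|}\prod_{j\in\Lambda}|z_j|^{-\alpha}.
\end{equation}

A \emph{vertex} is a triple $v=(i,t,\kappa)$, where $i\in V$ is its site, the integer $t\ge0$ is its time, and $\kappa=(a_1,\dots,a_k)$ is a nonempty word in the alphabet $A_i$. Time is counted backwards from the moment of observation. We put
\[
S(v)=S(\kappa)=\{i\}\cup S_{a_1}\cup\dots\cup S_{a_k}.
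\]
A \emph{diagram} over a finite set $\Lambda$ is a finite, possibly empty, set $\Gamma$ of vertices with two properties:
\begin{itemize}
\item there is at most one vertex with a given site and time;
\item if $(i,t,\kappa)\in\Gamma$, then $i\in\Lambda$ or $i\in S(v')$ for some $v'\in\Gamma$ of time less than $t$.
\end{itemize}
Let $S(\Gamma)=\Lambda\cup\bigcup_{v\in\Gamma}S(v)$. Let $\tau(\Gamma)$ be the largest time of a vertex, with $\tau(\emptyset)=0$, and let $c(\Gamma)$ be the product of $c_a$ over all letters of $\Gamma$. Letters are always counted with multiplicity.

We call $(j,t)$ an \emph{event} if $j\in S(v)$ for some $v\in\Gamma$ of time $t$. In that case we put $D_{j,t}=D_{k,u}$, where $k$ is the length of the word at $(j,t)$, or $0$ if there is no vertex there, and $u$ is the product of $u_{a,j}$ over the letters $a$ of time $t$ with $j\in S_a$. This pair $(k,u)$ is admissible. If $(j,t)$ is not an event, $D_{j,t}$ is the identity. When all vertices of $\Gamma$ have time less than $n$, we define
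\begin{equation}\label{term}
O^n_j=D_{j,0}\cL\,D_{j,1}\cL\cdots D_{j,n-1}\cL,\qquad
\rho^n_\Gamma=c(\Gamma)\int\Bigl(\bigotimes_{j\in S(\Gamma)}O^n_j\Bigr)\rho_{S(\Gamma)}\,dx_{S(\Gamma)\setminus\Lambda}.
\end{equation}
Here $O_j^n$ acts on the variable $x_j$. Operators acting on different variables commute with each other and with integration in the remaining variables.

Let $v=(i,t,\kappa)\in\Gamma$. Suppose that there is an event $(i,t')$ with $t'<t$, and take the largest such $t'$. We set $\gap(v)=t-t'$ and choose, using a fixed ordering of $V$, a vertex $v'$ of time $t'$ with $i\in S(v')$ as the \emph{parent} of $v$. If there is no such event, then $i\in\Lambda$. We then call $v$ the \emph{root} at $i$ and set $\gap(v)=t$. For $H\ge1$ define
\[
\omega(\kappa)=\prod_{a\in\kappa}|c_a|H^{1+|S_a|},\qquad W(\Gamma)=\prod_{v=(i,t,\kappa)\in\Gamma}\br{\gap(v)}^{-b}\,\omega(\kappa).
\]
For $i\in\Lambda$, let $e_i(z)=\br t^bE_t(z)$ if $\Gamma$ has a root at $i$ of time $t$, and $e_i(z)=|z|^{-\alpha}$ otherwise.

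\begin{lemma}\label{onediagram}
There is $C_1\ge1$ such that, with $H=C_1M$ and $n>\tau(\Gamma)$,
\begin{equation}\label{ptw}
|\rho^n_\Gamma(z)|\le H^{|\Lambda|}W(\Gamma)\prod_{i\in\Lambda}e_i(z_i)\ \text{ on }U^\Lambda,\qquad\|\rho^n_\Gamma\|_{L^1}\le H^{|\Lambda|}W(\Gamma).
\end{equation}
If moreover $\nu(X)=0$, then
\begin{equation}\label{centered}
\|\rho^n_\Gamma\|_{L^1}\le H^{|\Lambda|}W(\Gamma)\,(n-\tau(\Gamma))^{1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
We treat the variables one at a time, keeping the others fixed. If the site $j$ has no events, then $O^n_j=\cL^n$ contributes the factor $C|z_j|^{-\alpha}$. Otherwise let $t_1<\dots<t_q$ be its event times, so that
\begin{equation}\label{brackets}
O^n_j=\cL^{t_1}\bigl(D_{j,t_1}\cL^{t_2-t_1}\bigr)\cdots\bigl(D_{j,t_q}\cL^{n-t_q}\bigr).
\end{equation}
By Proposition~\ref{onesite}(a), each bracket costs a factor $C^{k+1}$ and produces an element of $\cB$. If there is a vertex $v$ at $(j,t_l)$, the element produced by the $l$th bracket has zero mean. When $l>1$, Proposition~\ref{onesite}(b) shows that the next bracket to the left gains the factor $\br{t_l-t_{l-1}}^{-b}=\br{\gap(v)}^{-b}$. When $l=1$, the vertex $v$ is a root, and $\cL^{t_1}$ contributes $CE_{t_1}(z_j)=C\br{\gap(v)}^{-b}e_j(z_j)$. If there is no root at $j$, then $\cL^{t_1}$ contributes $C|z_j|^{-\alpha}$.

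The functions $e_j$ and $x^{-\alpha}$ have bounded integrals by~\eqref{En}. There are at most $\sum_v|S(v)|$ events, and $|S(\Gamma)|\le|\Lambda|+\sum_v|S(v)|$. Both the length of a word $\kappa$ and $|S(\kappa)|$ are at most $\sum_{a\in\kappa}(1+|S_a|)$. Thus all the constants, together with the factor $M^{|S(\Gamma)|}$ from~\eqref{init}, are absorbed in the powers of $H$. This proves~\eqref{ptw}.

Now let $\nu(X)=0$. Put $Pf=h\int_0^1f\,dx$, write $P_j$ for $P$ acting on $x_j$, and let $S=S(\Gamma)=\{j_1,\dots,j_s\}$. Since $P_{j_1}\cdots P_{j_s}\rho_S=0$, we have
\[
\rho_S=\sum_{l=1}^sP_{j_1}\cdots P_{j_{l-1}}(1-P_{j_l})\rho_S.
\]
The $l$th summand satisfies~\eqref{init} with $CM$ in place of $M$ and has zero mean in $x_{j_l}$. If $j_l$ has an event, the rightmost bracket in~\eqref{brackets} gains $(n-\tau(\Gamma))^{1-\beta}$ by Proposition~\ref{onesite}(c). If not, we treat this variable last and use the $L^1$ bound in Proposition~\ref{onesite}(c). As $s\le2^{|S|}$, we obtain~\eqref{centered} after enlarging $C_1$.
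\end{proof}

To sum the weights we define trees recursively. A \emph{tree at $i$} is either empty, or it consists of a gap $m\ge0$, a nonempty word $\kappa$ in $A_i$, and one tree at each site of $S(\kappa)$. Only finite trees are considered. The empty tree has weight $1$. A nonempty tree has weight $\br m^{-b}\omega(\kappa)$ times the weights of its subtrees. The time of a vertex is the sum of its gap and the gaps of its ancestors. The \emph{support} of a tree at $i$ is the union of $\{i\}$ and all the sets $S(\kappa)$ occurring in it.

A diagram has at most one root at each $i\in\Lambda$. A vertex $v'$ has at most one child at each site of $S(v')$, because such a child occupies the next event of that site. Hence a diagram determines a family of trees, one at each $i\in\Lambda$. This family determines the diagram, and the product of its weights is $W(\Gamma)$.

We also need the matrices
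\[
J_{ij}=\sum_{a\in A_i:\ j\in S_a}|c_a|(K/2)^{1+|S_a|},\qquad G=\sum_{n\ge0}J^n.
\]
By~\eqref{weak}, the row sums of $J$ are at most $1/4$, and those of $G$ are at most $4/3$.

\begin{lemma}\label{trees}
If $K/H$ is large enough, depending only on $b$, then for every $i$:
\begin{itemize}
\item[(a)] the trees at $i$ have total weight at most $2$;
\item[(b)] those having a vertex of time $t$ have total weight at most $\br t^{-b}$;
\item[(c)] those whose support contains $j$ have total weight at most $2G_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=H/K$. By~\eqref{weak}, the sum over the nonempty words in $A_i$ satisfies
\begin{equation}\label{words}
\sum_\kappa\omega(\kappa)4^{|S(\kappa)|}\le\sum_{k\ge1}(4\delta)^k\le8\delta.
\end{equation}
We prove the three bounds for trees with at most $d$ generations, by induction on $d$. The case $d=0$ is clear. In the induction step, the sum in (a) is at most
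\[
1+\sum_m\br m^{-b}\sum_\kappa\omega(\kappa)2^{|S(\kappa)|}\le1+C\delta.
\]
In (b), either the first gap $m$ equals $t$, or one of the subtrees has a vertex of time $t-m$. By~\eqref{conv} and~\eqref{words}, the sum is at most
\[
8\delta\br t^{-b}+\sum_{m\le t}\br m^{-b}\br{t-m}^{-b}\sum_\kappa\omega(\kappa)|S(\kappa)|2^{|S(\kappa)|}\le C\delta\br t^{-b}.
\]
In (c), the case $j=i$ follows from (a). If $j\ne i$, then $j$ lies in the support of the subtree at some $l\in S(\kappa)$. Either $l=i$, or $\kappa$ has a letter $a$ with $l\in S_a$. The sum of $\omega(\kappa)2^{|S(\kappa)|}$ over the words with such a letter is at most $\sum_{k\ge1}k(2\delta)^{k-1}\,4\delta J_{il}\le C\delta J_{il}$. Since $(JG)_{ij}=G_{ij}$ for $i\ne j$, the sum in (c) is at most
\[
C\delta\Bigl(G_{ij}+\sum_lJ_{il}G_{lj}\Bigr)=2C\delta G_{ij}.
\]
For small $\delta$ this closes the induction.
\end{proof}

In particular, summing over the diagrams over $\Lambda$,
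\begin{equation}\label{sums}
\sum_\Gamma W(\Gamma)\le2^{|\Lambda|},\qquad\sum_{\tau(\Gamma)=t}W(\Gamma)\le4^{|\Lambda|}\br t^{-b},\qquad\sum_{S(\Gamma)\ni j}W(\Gamma)\le2^{|\Lambda|}\sum_{i\in\Lambda}G_{ij}.
\end{equation}

\begin{proposition}\label{expansion}
If $K/M$ is large enough, the marginal of $F^n_*\nu$ on $\Lambda$ has the density $\sum_\Gamma\rho^n_\Gamma$, where $\Gamma$ runs over the diagrams over $\Lambda$ whose vertices have times less than $n$. The series converges absolutely in $L^1$ and locally uniformly on $U^\Lambda$, and
\begin{equation}\label{apriori}
\sum_\Gamma|\rho^n_\Gamma(z)|\le(2H)^{|\Lambda|}\prod_{i\in\Lambda}|z_i|^{-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Convergence in $L^1$ follows from~\eqref{ptw} and~\eqref{sums}. By Lemma~\ref{trees}(a), \eqref{words} and~\eqref{En}, the sum over the trees at $i$ of their weight times $e_i(z)$ is at most
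\begin{equation}\label{rootsum}
|z|^{-\alpha}+8\delta\sum_tE_t(z)\le(1+C\delta)|z|^{-\alpha},
\end{equation}
and this sum converges locally uniformly. This gives~\eqref{apriori}.

We prove the formula for the density by induction on $n$, for all $\Lambda$ at once. It is trivial for $n=0$. Let $\varphi$ be a polynomial local on $\Lambda$. Taylor's formula gives the finite sum
\[
\varphi(\Phi(y))=\sum_{k\in\mathbb N_0^\Lambda}\frac{\partial^k\varphi(y)}{k!}\prod_{i\in\Lambda}\bigl(w(y_i)\psi_i(y)\bigr)^{k_i}.
\]
Inserting~\eqref{psi}, we obtain an absolutely and uniformly convergent series indexed by the diagrams $\Gamma_0$ over $\Lambda$ whose vertices all have time $0$. We integrate it against $\bT_*F^n_*\nu$.

The term indexed by $\Gamma_0$ is local on $S_0=S(\Gamma_0)$. By the induction hypothesis, the marginal of $\bT_*F^n_*\nu$ on $S_0$ has the density $\sum_{\Gamma'}\cL^{\otimes S_0}\rho^n_{\Gamma'}$, where $\Gamma'$ runs over the diagrams over $S_0$ with times less than $n$. Increase all times in $\Gamma'$ by one and adjoin $\Gamma_0$. This is a bijection from the pairs $(\Gamma_0,\Gamma')$ onto the diagrams $\Gamma$ over $\Lambda$ with times less than $n+1$.

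In the term indexed by $(\Gamma_0,\Gamma')$ we integrate by parts. There are no boundary terms, by~\eqref{bdry}. Since $\cL$ preserves the integrals in the variables outside $S_0$, the result is $\int\varphi\rho^{n+1}_\Gamma\,dx_\Lambda$. Hence $F_*^{n+1}\nu(\varphi)=\int\varphi\sum_\Gamma\rho^{n+1}_\Gamma\,dx_\Lambda$. Polynomials determine a finite signed measure on $[0,1]^\Lambda$, so the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

First take $r=2\theta/3$, so that $U^+=U_\theta$. The measures $\bfm$ and $\bfh$ satisfy~\eqref{init} with a constant $M_*\ge1$ depending only on $\alpha$ and $\theta$. Put $M_0=2C_1M_*$, and choose $K_0$ so that Lemma~\ref{trees} and Proposition~\ref{expansion} apply. By~\eqref{apriori},
\begin{equation}\label{uniform}
\|F^n_*\bfm\|_{M_0}\le1\quad\text{and}\quad\|F^n_*\bfh\|_{M_0}\le1\qquad\text{for all }n\ge0.
\end{equation}
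For $\nu=\bfh$ the function $\rho^n_\Gamma$ does not depend on $n>\tau(\Gamma)$, because $\cL h=h$. We denote it by $h_\Gamma$. The marginal densities of $F^n_*\bfh$ therefore converge, in $L^1$ and locally uniformly, to
\begin{equation}\label{series}
\rho^\mu_\Lambda:=\sum_{\Gamma\text{ over }\Lambda}h_\Gamma.
\end{equation}
These limits form a consistent family of probability densities. They define a probability measure $\mu$ with $\|\mu\|_{M_0}\le1$. If $\varphi$ is continuous and local, then $\varphi\circ F$ is a uniform limit of bounded local functions, since~\eqref{psi} converges uniformly. Thus $\mu(\varphi\circ F)=\lim_nF^n_*\bfh(\varphi\circ F)=\mu(\varphi)$, and $\mu$ is invariant.

Next take $r=4\theta/9$, so that $U^+=U_{2\theta/3}$. Let $\nu$ be $M$-regular. The measure $\nu-\nu(X)\mu$ has total mass zero and norm at most $2\|\nu\|_M$. By Proposition~\ref{expansion}, \eqref{centered} and~\eqref{sums}, the left side of~\eqref{loss} is at most
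\[
2\|\nu\|_M\|\varphi\|_\infty(4H)^{|\Lambda|}\sum_{t<n}\br t^{-b}(n-t)^{1-\beta}.
\]
Since $b>\max\{1,\beta-1\}$, (ii) follows from~\eqref{conv}. Uniqueness in (i) follows from (ii).

If $\chi$ is a polynomial local on $\Lambda'$, the marginal of $\chi\nu$ on $\Lambda$ has the density $\int\chi\rho_{\Lambda\cup\Lambda'}\,dx_{\Lambda'\setminus\Lambda}$. Hence
\begin{equation}\label{mult}
\|\chi\nu\|_{M_0}\le C_\chi\|\nu\|_{M_0}.
\end{equation}
Applying (ii) to $\chi\mu$ and using the density of polynomials in $L^2(\mu)$, we see that $\mu$ is mixing. Applying it to $\chi\bfm$ and using their density in $L^1(\bfm)$, we see that $F^n_*\nu\to\mu$ weakly for every probability measure $\nu\ll\bfm$. This proves the last claim of (iii).

Finally, let $\varphi$ be a polynomial with $\mu(\varphi)=0$. By~\eqref{uniform}, \eqref{mult} and (ii),
\[
\bigl|\bfm(\varphi\circ F^k\cdot\varphi\circ F^{k+n})\bigr|=\bigl|(\varphi F^k_*\bfm)(\varphi\circ F^n)\bigr|\le C_\varphi\br n^{1-\beta}.
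\]
So the averages $\frac1n\sum_{k<n}\varphi\circ F^k$ have second moment $O(n^{-\eta})$ for some $\eta>0$. By the Borel--Cantelli lemma they tend to zero $\bfm$-a.e.\ along $n=l^q$, where $q>1/\eta$ is an integer. Since $\varphi$ is bounded, they do so along all $n$. A countable family of polynomials is dense in $C(X)$, and (iii) follows. \qed

\section{Spatial decay and analytic response}

In this section and the next we take $M=M_0$ and assume~\eqref{weak} with $K\ge K_0M_0$.

\begin{theorem}\label{space}
Let $\lambda$ be $\mu$ or one of the measures $F^n_*\bfm$, $F^n_*\bfh$. Let $\varphi$ and $\chi$ be bounded, measurable, and local on disjoint sets $\Lambda$ and $\Lambda'$. Then
\[
|\lambda(\varphi\chi)-\lambda(\varphi)\lambda(\chi)|\le C^{|\Lambda|+|\Lambda'|}\|\varphi\|_\infty\|\chi\|_\infty\sum_{i\in\Lambda}\sum_{i'\in\Lambda'}\sum_{j\in V}G_{ij}G_{i'j}.
\]
\end{theorem}

\begin{proof}
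The case $\lambda=\mu$ follows from the case $\lambda=F^n_*\bfh$ by letting $n\to\infty$. In the other cases we expand $\lambda(\varphi\chi)$, $\lambda(\varphi)$ and $\lambda(\chi)$ by Proposition~\ref{expansion}.

Let $\Gamma$ and $\Gamma'$ be diagrams over $\Lambda$ and $\Lambda'$ with $S(\Gamma)\cap S(\Gamma')=\emptyset$. Their union is a diagram over $\Lambda\cup\Lambda'$. Since the initial measure is a product, $\rho^n_{\Gamma\cup\Gamma'}=\rho^n_\Gamma\otimes\rho^n_{\Gamma'}$. Conversely, a diagram over $\Lambda\cup\Lambda'$ arises from exactly one such pair if the supports of its trees at sites of $\Lambda$ avoid the supports of its trees at sites of $\Lambda'$. All these terms cancel in $\lambda(\varphi\chi)-\lambda(\varphi)\lambda(\chi)$.

Each remaining diagram, and each remaining pair of diagrams, is encoded by a family of trees indexed by $\Lambda\cup\Lambda'$ in which the supports of the trees at some $i\in\Lambda$ and $i'\in\Lambda'$ share a site $j$. For given $i,i',j$, such families have total weight at most $2^{|\Lambda|+|\Lambda'|}G_{ij}G_{i'j}$ by Lemma~\ref{trees}. We conclude by~\eqref{ptw}.
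\end{proof}

\begin{remark}
Suppose that $V$ is a metric space and the interaction has range $\ell$, so that $J_{ij}=0$ for $d(i,j)>\ell$. Then $G_{ij}\le\frac43\,4^{-d(i,j)/\ell}$ and $\sum_jG_{ij}G_{i'j}\le C2^{-d(i,i')/\ell}$. Correlations thus decay exponentially in space. In the mean field example of Remark~\ref{examples}, symmetry gives $G_{ij}\le C/L$ for $i\ne j$. Correlations between distinct sites are then $O(1/L)$, uniformly in time.
\end{remark}

For $\ve\in[-1,1]$, let $\mu_\ve$ be the measure given by Theorem~\ref{main} when each $\psi_i$ is replaced by $\ve\psi_i$.

\begin{theorem}\label{response}
For every finite $\Lambda$, the marginal density of $\mu_\ve$ on $\Lambda$ is a power series in $\ve$ whose coefficients have $L^1$ norms with sum at most $C^{|\Lambda|}$. In particular, if $\varphi$ is bounded, measurable and local on $\Lambda$, then $\ve\mapsto\mu_\ve(\varphi)$ is real analytic on $(-1,1)$, and
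\[
\frac d{d\ve}\mu_\ve(\varphi)\Big|_{\ve=0}=-\sum_{i\in\Lambda}\sum_{t=0}^\infty\int\varphi(\bT^tx)\,\frac{\partial_{x_i}\bigl(w(x_i)h(x_i)\psi_i(x)\bigr)}{h(x_i)}\,d\bfh(x).
\]
\end{theorem}

\begin{proof}
Replacing $c_a$ by $\ve c_a$ multiplies $h_\Gamma$ by $\ve^k$, where $k$ is the number of letters in $\Gamma$. The first claim therefore follows from~\eqref{series}, \eqref{ptw} and~\eqref{sums}. A diagram with one letter consists of a single vertex $(i,t,(a))$ with $i\in\Lambda$. Summing~\eqref{term} over $i$, $t$ and $a$ gives the formula.
\end{proof}

\section{Asymptotics of the correlations}

For $j\in V$, the face $\{x_j=0\}$ is invariant under $F$. The restriction $F_j$ of $F$ to this face is a system of the form~\eqref{map} on $V\setminus\{j\}$. It is obtained by deleting the letters $a$ with $j\in S_a$, so it satisfies~\eqref{weak}. Let $\mu^j$ be the measure given by Theorem~\ref{main} for $F_j$, regarded as a measure on $X$ carried by $\{x_j=0\}$.

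Let $\rho^\mu_j$ be the density of $x_j$ under $\mu$. In the series~\eqref{series} for $\Lambda=\{j\}$, the empty diagram contributes $h$, and every other diagram has a root. Hence~\eqref{ptw} and~\eqref{rootsum} give $|\rho^\mu_j(\frac12)-h(\frac12)|\le C/K$. We enlarge $K_0$, if necessary, so that $\rho^\mu_j(\frac12)\ge\frac12h(\frac12)>0$.

\begin{theorem}\label{sharp}
Let $\chi$ be a polynomial and let $\varphi$ be continuous and local. Then
\begin{multline*}
\lim_{n\to\infty}n^{\beta-1}\bigl(\mu(\chi\cdot\varphi\circ F^n)-\mu(\chi)\mu(\varphi)\bigr)\\
=\frac1{4\alpha^\beta(\beta-1)}\sum_{j\in V}\rho^\mu_j(\tfrac12)\,\bigl(\mu^j(\chi)-\mu(\chi)\bigr)\bigl(\mu^j(\varphi)-\mu(\varphi)\bigr),
\end{multline*}
and the series converges absolutely.
\end{theorem}

\begin{remark}\phantom{-}
\begin{enumerate}
\item For $\chi=\varphi=x_i$, all terms are nonnegative, and the term $j=i$ is positive because $\mu^i(x_i)=0<\mu(x_i)$. Thus the exponent in~\eqref{loss} is optimal for every coupling considered here.
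\item For one uncoupled site we have $\mu^j=\delta_0$, and the constant agrees with the one in~\cite{G}.
\item For $\alpha\ge\frac12$, the autocorrelations of a polynomial $\varphi$ can be summable only if $\mu^j(\varphi)=\mu(\varphi)$ for every $j$. This is the lattice counterpart of the condition that a centered observable vanish at the neutral point, which is imposed in~\cite{G,DL}.
\end{enumerate}
\end{remark}

\subsection{Two auxiliary lemmas}

The first lemma concerns one uncoupled site. It is a version of the asymptotics in~\cite{S,G} for the space $\cB^+$, and it is proved in Appendix B. Put $c_\alpha=(2^\alpha\alpha)^{1-\beta}$.

\begin{lemma}\label{oneasymp}
Let $f\in\cB^+$ have zero mean, and suppose that $s^{\alpha-1}\int_0^sf\,dx\to\xi$ as $s\to0$. Then $n^{\beta-1}\cL^nf\,dx\to c_\alpha\xi\,(\delta_0-h\,dx)$ weakly on $[0,1]$, and $n^{\beta-1}\cL^nf\to-c_\alpha\xi h$ locally uniformly on $U$.
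\end{lemma}

The second lemma identifies the state of the lattice when one site is close to the neutral point.

\begin{lemma}\label{conditional}
For every $j\in V$ and every continuous local function $\chi$,
\[
\lim_{s\to0}s^{\alpha-1}\int_{\{x_j\le s\}}\chi\,d\mu=\frac{\rho^\mu_j(\frac12)}{2^{1+\alpha}(1-\alpha)}\,\mu^j(\chi).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho^\mu_j$ and $Y_s=\{x_j\le s\}$. Since $\mu$ is regular, $\rho(x)\le Cx^{-\alpha}$ and $|\rho'(x)|\le Cx^{-1-\alpha}$. From $|\Phi(y)_j-y_j|\le\min\{y_j^2,y_j/4\}$ we get
\[
\{Tx_j\le s-s^2\}\subset F^{-1}Y_s\subset\{Tx_j\le s+2s^2\}.
\]
So $F^{-1}Y_s$ differs from $\{x_j\in[0,g(s)]\cup[\frac12,\frac{1+s}2]\}$ by a set of measure $O(s^{2-\alpha})$. The invariance of $\mu$ gives
\[
\int_{g(s)}^s\rho\,dx=\tfrac s2\,\rho(\tfrac12)+o(s),\qquad\mu(Y_s\,\triangle\,F^{-1}Y_s)=O(s).
\]
We have $s-g(s)\sim2^\alpha s^{1+\alpha}$, and $\rho=\rho(s)+O(1)$ on $[g(s),s]$. Hence $s^\alpha\rho(s)\to2^{-1-\alpha}\rho(\frac12)$, which proves the lemma for $\chi=1$.

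Let $\nu_s$ be the projection of $s^{\alpha-1}1_{Y_s}\mu$ to $[0,1]^{V\setminus\{j\}}$. Then $\|\nu_s\|_{M_0}\le M_0/(1-\alpha)$. By Montel's theorem, dominated convergence and a diagonal argument, every sequence $s\to0$ has a subsequence along which all marginals of $\nu_s$ converge in $L^1$ to those of a nonnegative $M_0$-regular measure $\nu$. If $\varphi$ is continuous, local and independent of $x_j$, then
\[
s^{\alpha-1}\int_{Y_s}(\varphi\circ F-\varphi)\,d\mu=s^{\alpha-1}\int(1_{Y_s}-1_{F^{-1}Y_s})\,\varphi\circ F\,d\mu=O(s^\alpha).
\]
Since $|u_{a,j}(x)|\le x$, the difference $\varphi\circ F-\varphi\circ F_j$ tends to zero uniformly on $Y_s$. Also, $\varphi\circ F_j$ is a uniform limit of bounded local functions. Thus $\nu(\varphi\circ F_j)=\nu(\varphi)$. By Theorem~\ref{main}(i) applied to $F_j$, the measure $\nu$ is a multiple of $\mu^j$. Its mass was computed above, so the limit does not depend on the subsequence. The lemma follows, since $\chi-\chi|_{x_j=0}\to0$ uniformly on $Y_s$.
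\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Let $\nu=(\chi-\mu(\chi))\mu$, and denote its marginal densities by $\rho_\Lambda$. This measure has total mass zero and is $M_0$-regular by~\eqref{mult}. By Lemma~\ref{conditional},
\begin{equation}\label{xi}
\xi_j:=\lim_{s\to0}s^{\alpha-1}\int_0^s\rho_{\{j\}}\,dx=\frac{\rho^\mu_j(\frac12)}{2^{1+\alpha}(1-\alpha)}\bigl(\mu^j(\chi)-\mu(\chi)\bigr),
\end{equation}
and these numbers are bounded uniformly in $j$.

Let $\varphi$ be local on $\Lambda$. For a diagram $\Gamma$ over $\Lambda$, put $I_\Gamma=\int\varphi h_\Gamma\,dx_\Lambda$, so that $\mu(\varphi)=\sum_\Gamma I_\Gamma$. The diagrams with no event at $j$ are exactly the diagrams of $F_j$ over $\Lambda\setminus\{j\}$. For such $\Gamma$, let $I^j_\Gamma$ be the corresponding term in the series for $\mu^j(\varphi)$. For all other $\Gamma$, put $I^j_\Gamma=0$. Then $\mu^j(\varphi)=\sum_\Gamma I^j_\Gamma$, and $I^j_\Gamma=I_\Gamma$ when $j\notin S(\Gamma)$. By~\eqref{ptw}, the last bound in~\eqref{sums}, and the bound on the row sums of $G$,
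\begin{equation}\label{absolute}
\sum_j|\mu^j(\varphi)-\mu(\varphi)|\le\sum_j\sum_\Gamma|I^j_\Gamma-I_\Gamma|\le C_\Lambda\|\varphi\|_\infty.
\end{equation}
This proves absolute convergence. By~\eqref{absolute}, \eqref{loss} and linearity, we may assume that $\varphi=\prod_j\varphi_j(x_j)$ is a monomial, with $\varphi_j=1$ for $j\notin\Lambda$.

We apply Proposition~\ref{expansion} to $\nu$ with $r=4\theta/9$, and first consider a fixed diagram $\Gamma$. Let $S=S(\Gamma)$ and $\ell^n_j(f)=\int_0^1\varphi_j\,O^n_jf\,dx$. By Proposition~\ref{onesite}, the functionals $\ell^n_j$ are bounded on $\cB^+$ uniformly in $n$, and $\ell^n_j\circ(1-P)$ has norm $O(n^{1-\beta})$. The number $\ell_j:=\ell^n_j(h)$ does not depend on $n$. We insert $1=P_j+(1-P_j)$ in each variable of $\rho_S$. The term with no factor $1-P_j$ vanishes because $\nu(X)=0$, and the terms with two or more such factors are $O(n^{2-2\beta})$. Hence
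\[
\int\varphi\rho^n_\Gamma\,dx_\Lambda=c(\Gamma)\sum_{j\in S}\ell^n_j(\rho_{\{j\}})\prod_{l\in S\setminus\{j\}}\ell_l+O(n^{2-2\beta}).
\]
If $j$ has no event, Lemma~\ref{oneasymp} gives $n^{\beta-1}\ell^n_j(\rho_{\{j\}})\to c_\alpha\xi_j(\varphi_j(0)-\ell_j)$.

If $j$ has events, consider the functions $n^{\beta-1}D_{j,t_q}\cL^{n-t_q}\rho_{\{j\}}$, in the notation of~\eqref{brackets}. They are bounded in $\cB$ by Proposition~\ref{onesite}(c), and they converge locally uniformly to $-c_\alpha\xi_jD_{j,t_q}h$ by Lemma~\ref{oneasymp}. The other brackets in~\eqref{brackets} preserve both boundedness in $\cB$ and locally uniform convergence. By dominated convergence, $n^{\beta-1}\ell^n_j(\rho_{\{j\}})\to-c_\alpha\xi_j\ell_j$. The two cases together give
\begin{equation}\label{termwise}
\lim_{n\to\infty}n^{\beta-1}\int\varphi\rho^n_\Gamma\,dx_\Lambda=c_\alpha\sum_{j\in V}\xi_j(I^j_\Gamma-I_\Gamma).
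\end{equation}

It remains to sum over $\Gamma$. If $\tau(\Gamma)\le n/2$, then~\eqref{centered} bounds the expression under the limit by $C_{\chi,\varphi}W(\Gamma)$, which is summable. By~\eqref{centered} and~\eqref{sums}, the diagrams with $n/2<\tau(\Gamma)<n$ contribute at most
\[
C_{\chi,\varphi}\,n^{\beta-1-b}\sum_{l=1}^nl^{1-\beta}=O\bigl(n^{1-b}+n^{\beta-1-b}\log n\bigr),
\]
which tends to zero. Therefore~\eqref{termwise} and~\eqref{absolute} give
\[
\lim_{n\to\infty}n^{\beta-1}\nu(\varphi\circ F^n)=c_\alpha\sum_j\xi_j\bigl(\mu^j(\varphi)-\mu(\varphi)\bigr).
\]
The theorem follows from~\eqref{xi} and the identity $c_\alpha2^{-1-\alpha}(1-\alpha)^{-1}=(4\alpha^\beta(\beta-1))^{-1}$. \qed

\section{Appendix A}

We list here the facts about a single LSV map that are taken from the literature. By~\cite{LSV}, the invariant density $h$ is positive on $(0,1]$, and $\cL^n1\to h$ in $L^1$. The next statement is~\cite[Proposition 2]{DL} for a constant parameter. It is deduced there from~\cite[Theorem 3.8]{KL} by writing $f$ as a difference of two elements of a cone.

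\begin{proposition}\label{memory}
Let $0<\gamma\le\alpha$. Suppose that $f\in C^1(0,1]$ has zero mean, $|f(x)|\le x^{-\gamma}$ and $|f'(x)|\le x^{-\gamma-1}$. Then $\|\cL^nf\|_{L^1}\le C_\gamma n^{-(1-\gamma)/\alpha}$ for $n\ge1$.
\end{proposition}

The sector $U$ contains a disc of radius $cx$ about each $x\in(0,1]$, so Cauchy's estimate supplies the derivative bound for functions in $\cB$ and $\cB^+$. We apply the proposition to real and imaginary parts, with $\gamma=1-\alpha b\in(0,\alpha)$ and with $\gamma=\alpha$. For $f$ of zero mean this gives
\begin{equation}\label{L1}
\|\cL^nf\|_{L^1}\le C\br n^{-b}\|f\|_\cB,\qquad\|\cL^nf\|_{L^1}\le C\br n^{1-\beta}\|f\|_{\cB^+}.
\end{equation}

\section{Appendix B}

This appendix contains the proofs of Proposition~\ref{onesite} and Lemma~\ref{oneasymp}. As before, $r\le\frac1{10}$, $U=U_r$ and $U^+=U_{3r/2}$.

\begin{lemma}\label{branch}
The map $g$ extends holomorphically to $U_{1/4}$, and $g(U_s)\subset U_s$ for $s\le\frac14$. Moreover:
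\begin{itemize}
\item[(a)] On $U_{1/4}$ we have $cn\le|g^n(z)|^{-\alpha}-|z|^{-\alpha}\le Cn$ and $|(g^n)'(z)|\le Cp_n(z)$.
\item[(b)] There is $c_0\in(0,\frac12)$ such that, for $z\in U$ and $n\ge1$, the closed disc $\Delta_n(z)$ with center $z$ and radius $c_0|z|\min\{1,n|z|^\alpha\}$ lies in $U^+$ and is mapped by $g^n$ into $U$.
\item[(c)] The closure $Q$ of $\{(1+z)/2:z\in U^+\}$ is a compact subset of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
In the coordinate $\zeta=\log z$, the left branch of $T$ is $\Theta(\zeta)=\zeta+\log(1+q)$, where $q=2^\alpha e^{\alpha\zeta}$. On the closed strip $|\im\zeta|\le\frac14$ we have $|\arg q|\le\frac14$, and hence
\[
\re\Theta'=1+\alpha\re\frac q{1+q}>1,\qquad\re\Theta(\zeta)>\re\zeta,\qquad|\im\Theta(\zeta)|\ge|\im\zeta|.
\]
Thus $\Theta$ is injective and proper on the closed strip, and it maps the boundary outside the open strip. The image of the open strip therefore meets the open strip in a nonempty, open and relatively closed set, so it contains the open strip. The inverse $\sigma$ maps the open strip into itself, satisfies $|\sigma'|<1$, decreases $\re\zeta$, and does not increase $|\im\zeta|$. The required extension is $g(e^\zeta)=e^{\sigma(\zeta)}$.

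(a) Let $z_k=g^k(z)$ and $q_k=(2z_k)^\alpha$, so that $z_{k-1}=z_k(1+q_k)$. The $q_k$ are bounded and $|\arg q_k|\le\frac14$. Hence
\begin{equation}\label{increment}
|z_k|^{-\alpha}-|z_{k-1}|^{-\alpha}=|z_k|^{-\alpha}\bigl(1-|1+q_k|^{-\alpha}\bigr)\in[c,C].
\end{equation}
This gives the first bound, and also $|q_k|\le C/k$. Next,
\[
g'(z_{k-1})=\frac1{1+(1+\alpha)q_k}=\Bigl(\frac{z_k}{z_{k-1}}\Bigr)^{1+\alpha}\bigl(1+O(|q_k|^2)\bigr).
\]
Taking the product over $k$, we get $|(g^n)'(z)|\le C|z_n/z|^{1+\alpha}\le Cp_n(z)$.

(b) Let $z=e^\zeta\in U$ and $d=\min\{1,n|z|^\alpha\}$. By (a), $|z_n/z|\le1-cd$, so $\re\sigma^n(\zeta)\le r-cd$. For $\re\zeta<\frac14$ we have $|\Theta'|\ge1+c|q|\ge|1+q|^c$. It follows that $|(\sigma^n)'(\zeta)|\le|z_n/z|^c\le1-c'd$. This bound depends only on $\re\zeta$, and $\sigma^n$ is real on the real axis. Integrating along a vertical segment gives $|\im\sigma^n(\zeta)|\le r(1-c'd)$. So $\sigma^n(\zeta)$ lies at distance at least $c''d$ from the complement of $\log U$. Since $\sigma^n$ is $1$-Lipschitz, (b) follows.

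(c) The function $\log((1+e^\zeta)/2)$ vanishes at $0$ and is real on the real axis. Its derivative $z/(1+z)$ has modulus at most $3/5$ for $z\in U^+$. Hence $y=(1+z)/2$ satisfies $|\arg y|\le\frac9{10}r$ and $\frac12\le|y|\le\frac12(1+|z|)\le e^{9r/10}$.
\end{proof}

In particular, $\cL$ acts on holomorphic functions on $U$ and on $U^+$. We use the standard decomposition according to the last visit to the right branch:
\begin{equation}\label{renewal}
\cL^nf=N^nf+R_nf,\qquad R_nf=\sum_{j=0}^{n-1}N^{n-1-j}N_1\cL^jf.
\end{equation}
Since $N^nf=(g^n)'\cdot f\circ g^n$, Lemma~\ref{branch} gives
\begin{align}
|N^nf|&\le Cp_n\|f\|_\cB&&\text{on $U$ and on each $\Delta_n(z)$},\label{N1}\\
|N^nf(z)|&\le C|z|^{-\alpha}(1+n|z|^\alpha)^{-\beta}\|f\|_{\cB^+}&&\text{on }U^+.\label{N2}
\end{align}

\begin{lemma}\label{remainder}
Let $f$ lie in the unit ball of $\cB$ or of $\cB^+$. Suppose that $\|\cL^nf\|_{L^1}\le C\br n^{-s}$ for all $n$, where $s\in\{0,\beta-1,b\}$. Then $N^mN_1\cL^jf$ is holomorphic on $U^+$, and
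\[
|N^mN_1\cL^jf|\le Cp_m\br j^{-s}\quad\text{on }U^+,\qquad m,j\ge0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{branch}, this function is holomorphic on $U^+$ and bounded there by $Cp_m\sup_Q|\cL^jf|$. Choose a connected open set $Q'\supset Q$ with compact closure in $U$. For every $\eta>0$ there is $C_\eta$ such that all holomorphic functions $v$ on $Q'$ satisfy
\[
\sup_Q|v|\le\eta\sup_{Q'}|v|+C_\eta\int_{1/2}^1|v|\,dx.
\]
Indeed, otherwise Montel's theorem would produce a nonzero holomorphic function on $Q'$ vanishing on $[\frac12,1]\subset Q$.

Let $a_n=\sup_{Q'}|\cL^nf|$. On $Q'$ we have $p_m\le C\br m^{-1-\beta}$. So~\eqref{renewal}--\eqref{N2} give
\[
a_n\le C\br n^{-\beta}+C\sum_{j<n}(n-j)^{-1-\beta}\bigl(\eta a_j+C_\eta\br j^{-s}\bigr).
\]
By~\eqref{conv}, $\br n^sa_n\le C_\eta'+C\eta\max_{j<n}\br j^sa_j$. Choosing $\eta$ with $C\eta\le\frac12$, we obtain $a_n\le C\br n^{-s}$ by induction.
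\end{proof}

\begin{proof}[Proof of Proposition~\ref{onesite}]
Put $s=0$ in (a), $s=b$ in (b), and $s=\beta-1$ in (c). Lemma~\ref{remainder} applies, by the contraction of $\cL$ in $L^1$ and by~\eqref{L1}. The pointwise bounds on $\cL^nf$ follow from that lemma, \eqref{renewal}--\eqref{N2} and~\eqref{pn}. The $L^1$ bound in (c) is~\eqref{L1}, and the statement about zero mean follows from~\eqref{bdry}. It remains to show that $\|D\cL^nf\|_\cB\le C^{k+1}n^{-s}$.

Let $\|f\|_{\cB^+}\le1$. By~\eqref{N2}, $|zN^nf(z)|\le Cn^{1-\beta}$. By Lemma~\ref{remainder}, \eqref{pn} and~\eqref{conv}, $|zR_nf(z)|\le Cn^{-s}$. Since here $s\le\beta-1$, we get $|z\cL^nf(z)|\le Cn^{-s}$ on $U^+$. This is the claim when $k=0$, because then $|u(z)|\le|z|$. When $k\ge1$, the claim follows from $|w(y)|\le C|y|^2$ and Cauchy's estimate on a disc of radius $c|z|$ about $z\in U$.

Let $\|f\|_\cB\le1$ and $z\in U$. Formula~\eqref{renewal} extends $\cL^nf$ holomorphically to a neighborhood of $\Delta_n(z)$. For $y\in\Delta_n(z)$ we have $|z|\le2|y|$ and $|\cL^nf(y)|\le C\sum_{j\le n}p_{n-j}(y)\br j^{-s}$. Using~\eqref{pn}, \eqref{conv} and $p_m\le1$, we find
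\begin{equation}\label{key}
(|z|+n^{-\beta})\sup_{\Delta_n(z)}|\cL^nf|\le Cn^{-s}+Cn^{-\beta}\sum_{j\le n}\br j^{-s}\le Cn^{-s},\qquad s\in\{0,b\}.
\end{equation}
This settles the case $k=0$. If $R$ is the radius of $\Delta_n(z)$, then
\[
R^{-1}\sup_{\Delta_n(z)}|w|\le C\bigl(|z|+|z|^{1-\alpha}n^{-1}\bigr)\le C(|z|+n^{-\beta}),
\]
because $|z|^{1-\alpha}(n^{-\beta})^\alpha\le|z|+n^{-\beta}$. Cauchy's estimate now gives
\[
|D\cL^nf(z)|\le C^k(|z|+n^{-\beta})^k\sup_{\Delta_n(z)}|\cL^nf|,
\]
and for $k\ge1$ the claim follows from~\eqref{key}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{oneasymp}]
We may assume that $\|f\|_{\cB^+}\le1$. Let $y_n=g^n(1)$. Along this orbit the increments~\eqref{increment} tend to $2^\alpha\alpha$, so $y_n^{1-\alpha}\sim c_\alpha n^{1-\beta}$. Since $N^nf=\cL^n(1_{[0,y_n]}f)$, the functions $n^{\beta-1}N^nf$ are bounded in $L^1$, and their integrals tend to $c_\alpha\xi$. By~\eqref{N2} they tend to zero uniformly away from the origin. Hence they converge weakly to $c_\alpha\xi\delta_0$. It remains to prove that $v_n=n^{\beta-1}R_nf$ tends to $-c_\alpha\xi h$ in $L^1$ and locally uniformly.

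We use Lemma~\ref{remainder} with $s=\beta-1$, together with~\eqref{pn}. The terms of $R_nf$ with $j<n/2$ have total size at most $Cn^{-\beta}\sum_{j<n}\br j^{1-\beta}=o(n^{1-\beta})$, both in $L^1$ and on each compact subset of $U^+$. The sum of the other terms has norm at most $Cn^{1-\beta}$ in $\cB^+$. By Montel's theorem and dominated convergence, every subsequence of $(v_n)$ has a further subsequence converging in $L^1$ and locally uniformly. All limit points lie in a fixed ball of $\cB^+$. They have integral $-c_\alpha\xi$, because $\cL^nf$ has zero mean.

For fixed $l$,
\[
\|R_nf-\cL^lR_{n-l}f\|_{L^1}=\|\cL^n(1_{[y_n,y_{n-l}]}f)\|_{L^1}\le C\bigl(y_{n-l}^{1-\alpha}-y_n^{1-\alpha}\bigr)=o(n^{1-\beta}).
\]
So for each $l$, every limit point $v$ equals $\cL^l\tilde v$ for some limit point $\tilde v$. By~\eqref{L1},
\[
\|v+c_\alpha\xi h\|_{L^1}=\|\cL^l(\tilde v+c_\alpha\xi h)\|_{L^1}\le Cl^{1-\beta}.
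\]
Letting $l\to\infty$ gives $v=-c_\alpha\xi h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} W. Bahsoun and A. Korepanov, \emph{Statistical aspects of mean field coupled intermittent maps}, Ergodic Theory Dynam. Systems 44 (2024), 945--957.

\bibitem{BT} V. Baladi and M. Todd, \emph{Linear response for intermittent maps}, Comm. Math. Phys. 347 (2016), 857--874.

\bibitem{BrK1} J. Bricmont and A. Kupiainen, \emph{Coupled analytic maps}, Nonlinearity 8 (1995), 379--396.

\bibitem{BrK2} J. Bricmont and A. Kupiainen, \emph{High temperature expansions and dynamical systems}, Comm. Math. Phys. 178 (1996), 703--732.

\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai, \emph{Spacetime chaos in coupled map lattices}, Nonlinearity 1 (1988), 491--516.

\bibitem{DGTS} D. Dragi\v cevi\'c, C. Gonz\'alez-Tokman and J. Sedro, \emph{Linear response for random and sequential intermittent maps}, J. Lond. Math. Soc. 111 (2025), e70150.

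\bibitem{DL} D. Dragi\v cevi\'c and J. Lepp\"anen, \emph{Regularity of the variance in quenched CLT for random intermittent dynamical systems}, Ergodic Theory Dynam. Systems (2026); arXiv:2505.04415.

\bibitem{FR} T. Fischer and H. H. Rugh, \emph{Transfer operators for coupled analytic maps}, Ergodic Theory Dynam. Systems 20 (2000), 109--143.

\bibitem{G} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of correlations}, Israel J. Math. 139 (2004), 29--65.

\bibitem{JP} M. Jiang and Ya. B. Pesin, \emph{Equilibrium measures for coupled map lattices: existence, uniqueness and finite-dimensional approximations}, Comm. Math. Phys. 193 (1998), 675--711.

\bibitem{KeL} G. Keller and C. Liverani, \emph{Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension}, Comm. Math. Phys. 262 (2006), 33--50.

\bibitem{KL} A. Korepanov and J. Lepp\"anen, \emph{Loss of memory and moment bounds for nonstationary intermittent dynamical systems}, Comm. Math. Phys. 385 (2021), 905--935.

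\bibitem{KWW} A. Korepanov, Y. Wei and C. Wormell, \emph{Rigorous and effective numerics for Liverani--Saussol--Vaienti maps}, arXiv:2610.01879.

\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999), 671--685.

\bibitem{R} H. H. Rugh, \emph{Coupled maps and analytic function spaces}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 489--535.

\bibitem{S} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. 150 (2002), 629--653.

\end{thebibliography}

\end{document}
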